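\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{itheo}{Theorem}[section]
\newtheorem{iprop}[itheo]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{irema}[itheo]{Remark}
\numberwithin{equation}{subsection}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Fl{\mathbb{F}_{\ell}}
\newcommand\PP{\mathbb{P}}
\newcommand\Af{\mathbb{A}}
\newcommand\Gm{\mathbb{G}_m}
\newcommand\TT{\mathbb{T}}
\newcommand\mg{\mathcal{M}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cI{\mathcal{I}}
\newcommand\nil{\mathfrak{n}}
\newcommand\tw[1]{\langle #1\rangle}
\newcommand\Chow{\underline{Chow}_R}
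\newcommand\Chowe{\underline{Chow}{}^{\mathrm{eff}}_R}
\newcommand\DM{DM^{\mathrm{eff}}_{gm,R}}
\newcommand\pt{\mathrm{pt}}
\newcommand\proj{\mathrm{pr}}
\DeclareMathOperator\CH{CH}
\DeclareMathOperator\CWH{CWH}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Coker{Coker}
\DeclareMathOperator\Cone{Cone}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\id{id}

\begin{document}

\title{Chow-weight homology without the staircase condition: detecting effectivity and dimension one weight at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bondarko and Sosnilo proved that Chow-weight homology over function fields detects the effectivity of the terms of the weight complex of a geometric motive, provided that it vanishes on a ``staircase'' set of indices. We remove this proviso by replacing function fields with smooth varieties. The resulting groups detect effectivity, dimension, and any mixture of the two, in each degree separately. The criterion holds for an arbitrary set of indices and for every coefficient ring in which the exponential characteristic is invertible. Affine rational varieties suffice as test objects; for general coefficient rings they have to be equipped with divisor classes.

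In particular, a morphism of Chow motives with coefficients in a subring of $\Q$ is split injective if and only if it is injective on Chow groups after multiplication by each smooth variety. Hence a cycle with rational coefficients is numerically trivial if and only if it is a zero divisor for the external product. For staircase sets function fields still suffice. This gives a criterion for a motive to be generated by $c$-effective motives together with motives of bounded dimension.
\end{abstract}

\tableofcontents

\section*{Introduction}

Decomposition of the diagonal turns a smallness property of Chow groups into a factorization of the identity of a motive. It goes back to \cite{blect} and \cite{blosri}; for its development in the setting of smooth projective varieties and Chow motives see \cite{par}, \cite{lat}, and \cite{vial}. Bondarko and Sosnilo \cite{bs} carried the method over to mixed motives. We start by recalling their main theorem.\footnote{Numbers of statements in \cite{bs} refer to the arXiv text named in the bibliography.}

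Let $k$ be a perfect field of exponential characteristic $p$, and let $R$ be a commutative $\Z[1/p]$-algebra. An object $M$ of Voevodsky's category $\DM$ has a {\it weight complex} $(M^i,d^i)$, whose terms lie in the category $\Chowe$ of effective Chow motives. For a field extension $K/k$ the {\it Chow-weight homology} group $\CWH^i_j(M_K)$ is the homology of the complex $\CH_j(M^*_K)$ in degree $i$. We write $\tw c$ for the twist $(c)[2c]$.

\begin{iprop}[{\cite[Theorems 3.2.1 and 3.3.3]{bs}}]\label{pold}
Let $(a_i)_{i\in\Z}$ be a {\bf non-decreasing} sequence in $\{0,1,\dots,+\infty\}$. Then $M$ lies in the extension-closure of $\bigcup_i\Chowe\tw{a_i}[-i]$ if and only if $\CWH^i_j(M_K)=0$ whenever $0\le j<a_i$ and $K$ is a function field over $k$.
\end{iprop}

Monotonicity means that the pairs $(i,j)$ involved form a {\it staircase set}. So, to learn anything about $M^i$ one must assume at least as much about all the later terms. The extension of Proposition \ref{pold} to non-compact motives in \cite{bk} also concerns vanishing in all higher degrees. The dual theory of \cite[\S5.2]{bs} works from the opposite end of the complex, and bounds dimensions. None of these results isolates a term in the middle. Moreover, Proposition \ref{pold} fails for general sequences; see \cite[Remark 5.4.1(6)]{bs} and Remark \ref{rsharp}(1) below.

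We show that the missing information is lost in passing to generic points. Let $U$ be a smooth variety, let $Y$ be a smooth projective one, and let $j\ge 0$ and $n\ge -1$. Call an integral closed subvariety $W\subset U\times Y$ {\it $(j,n)$-negligible} if
\[
\dim W-\dim \proj_U(W)>j\qquad\text{or}\qquad \dim \overline{\proj_Y(W)}\le n .
\]
Thus $W$ is either a family of subvarieties of dimension greater than $j$, or it sweeps out a subvariety of dimension at most $n$. The quotient of $\CH_*(U\times Y)$ by the negligible subvarieties is a functor of the Chow motive of $Y$. We apply it to $(M^i)$ and denote the homology in degree $i$ by $\CWH^i_{j,n}(M;U)$. This group is graded by the dimension of cycles. For $n=-1$ and connected $U$ its top component is $\CWH^i_j(M_{k(U)})$.

The {\it envelope} of a class of objects is its closure under extensions and retracts.

\begin{itheo}\label{tintro}
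Assume that $R$ is a subring of $\Q$ or a quotient of $\Z$ (and that $p$ is invertible in it). Let $M$ be an object of $\DM$.

1. Fix any $i\in\Z$, $j\ge0$, and $n\ge -1$. Then $\CWH^i_{j,n}(M;U)=0$ for all smooth $U$ if and only if
\[
\id_{M^i}=d^{i-1}h+h'd^i+s'+s''
\]
for some morphisms $h,h',s',s''$ such that $s'$ factors through a $(j+1)$-effective Chow motive and $s''$ factors through a Chow motive of dimension at most $n$.

2. Let $(a_i)_{i\in \Z}$ be an {\bf arbitrary} sequence in $\{0,1,\dots,+\infty\}$. Then $M$ lies in the envelope of $\bigcup_i\Chowe\tw{a_i}[-i]$ if and only if $\CWH^i_{j,-1}(M;U)=0$ whenever $0\le j<a_i$ and $U$ is smooth.

3. In both statements it suffices to consider affine rational $U$.
\end{itheo}

The full result is Theorem \ref{tmain}. It describes the motives whose Chow-weight homology vanishes on an arbitrary set of triples $(i,j,n)$, and it applies to every $\Z[1/p]$-algebra $R$. For general $R$ one must also allow quotients by divisor classes on $U$. Theorem \ref{tstairs} adds that function fields are enough if the set of triples is a staircase; its case $n=-1$ is Proposition \ref{pold}.

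\begin{irema}
1. Here are some consequences. Chow-weight homology over smooth varieties bounds weights from above, and it detects whether a motive avoids a given set of weights (cf. \cite{wild} and \cite{bkill}). If a single one of our theories takes torsion values on $M$, then these values have a common finite exponent. Next, \cite[Remark 4.3.7(1)]{bs} points out the lack of a criterion for $M$ to be generated by $c$-effective motives and motives of bounded dimension; Corollary \ref{cniveau} supplies one. Bounds on $\dim M^i$ that vary with $i$, as proposed in \cite[Remark 5.4.1(5)]{bs}, are covered as well.

2. The classical argument does not apply in a single degree, since the diagonal of $M^i$ is not annihilated by $d^i$. One has to construct a variety over which it becomes annihilated, while imposing as few other relations as possible. Deformation to the normal cone produces varieties that impose any linear relation between pull-backs. A Riemann--Roch formula then gives access to arbitrary correspondences. Modulo a prime this imposes unwanted relations as well, namely the Steenrod derivatives of the given one. The last step is to prove that the error they cause is nilpotent.

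3. Several ingredients have earlier sources. The complexes $\CH(U\times M^*)$ appear in \cite[Remark 5.4.1(4)]{bs}, where it is proposed to sheafify their homology. The composition of factorizations in Lemma \ref{lfact}(2) comes from \cite[Proposition 4.3.4]{bs}; see also \cite{binters}. Definition \ref{dsplit} is a relative form of the weak homotopy condition of \cite{bkill}. Deformation spaces are used as smooth models of suspensions in \cite{ado}. Proposition \ref{prr} follows the usual proof of the Grothendieck--Riemann--Roch theorem. It is close to the Riemann--Roch theorems for operations of Panin--Smirnov \cite{panin} and Vishik \cite{vishik}; the latter paper also shows, in characteristic $0$, that additive operations on Chow groups modulo a prime are Steenrod operations.
\end{irema}

The paper is organized as follows. In \S\ref{sprel} we express membership in an envelope through splitting conditions on separate terms of a weight complex. In \S\ref{sparam} we define our homology theories and construct the test varieties. The central \S\ref{sdetect} contains the Riemann--Roch and the nilpotence arguments. The main theorems are proved in \S\ref{smain}. In \S\ref{sappl} we give applications and discuss which hypotheses are necessary.

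\section*{List of main definitions and notation}

\begin{itemize}
\item Basic motives, the classes $\cB_{j,n}$, the ideals $(\cB)$ and $J_{j,n}$, and the functors $F/\cB$: Definition \ref{dbasic}.
\item Towers, weight complexes, and splitting modulo a class of motives: \S\ref{ssplit}.
\item The groups $\CH^q(U;P)$, test pairs, and the theories $\CWH^i_{j,n}$: \S\ref{scwh}.
\item Elementary functors: Definition \ref{delem}.
\item The ring $B$, the class $\tau$, and the derivatives $\gamma_\alpha$: \S\ref{sder}.
\item The functions $\nu_i$, the classes $\cC_i$, and staircase sets of triples: Definition \ref{dadm}.
\end{itemize}

\section{Some preliminaries on Chow motives and weight complexes}\label{sprel}

In \S\ref{snot} we fix notation and prove two factorization statements for correspondences. In \S\ref{ssplit} we study the splitting of a weight complex in one degree.

\subsection{Notation and factorizations of correspondences}\label{snot}

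We keep $k$, $p$, and $R$ as in Proposition \ref{pold}. Varieties are reduced quasi-projective $k$-schemes. They may be disconnected, and then dimensions are read componentwise. All Chow groups are tensored with $R$.

We write $\Chow\supset\Chowe$ for the categories of covariant Chow motives, and $\mg(X)$ for the motive of $X$. Thus
\[
\Hom(\mg(X)\tw a,\mg(Y)\tw b)=\CH_{\dim X+a-b}(X\times Y).
\]
A morphism $f:W\to Z$ of smooth projective varieties gives correspondences $f_*$ and $f^*$. We put $N_f=f^*T_Z-T_W\in K_0(W)$. Multiplication by an element of $\CH^*(Z)$ is also regarded as a correspondence.

Gabber's theorem \cite[Theorem 2.1]{it} will be used in the following form.
\begin{itemize}
\item[(G)] An integral projective variety admits finitely many alterations by smooth projective connected varieties such that their degrees generate the unit ideal of $\Z[1/p]$.
\end{itemize}

\begin{defi}\label{dbasic}
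1. A {\it basic motive} is a motive $\mg(X)\tw c$, where $X$ is smooth, projective, and connected, and $c\in\Z$. We call $c$ its {\it twist} and $c+\dim X$ its {\it dimension}. For $j\in\Z$ and $n\in\Z\cup\{+\infty\}$ the class $\cB_{j,n}$ consists of the basic motives that have twist greater than $j$ or dimension at most $n$.

2. For a class $\cB$ of Chow motives, $(\cB)$ is the ideal of morphisms that factor through finite sums of elements of $\cB$. We put $J_{j,n}=(\cB_{j,n})$.

3. Let $F$ be an additive functor from $\Chow$ to abelian groups. Then $(F/\cB)(P)$ is the quotient of $F(P)$ by the images of $F(u)$ for all morphisms $u$ from elements of $\cB$ to $P$.
\end{defi}

Thus $F/\cB$ is the largest quotient of $F$ that vanishes on $\cB$, and its formation commutes with colimits. We have $J_{j,n}\subset J_{j',n'}$ if $j'\le j$ and $n'\ge n$. The identity of a given effective motive lies in $J_{j,n}$ if $j<0$, and also if $n$ is large enough.

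\begin{lem}\label{lfact}
1. A morphism $\mg(X)\tw a\to\mg(Y)\tw b$ between basic motives is an $R$-linear combination of compositions
\[
\mg(X)\tw a\xrightarrow{f^*}\mg(W)\tw b\xrightarrow{g_*}\mg(Y)\tw b ,\qquad b+\dim W=a+\dim X,
\]
where $W$ is smooth, projective, and connected. Hence it factors through a sum of basic motives that have the dimension of its source and the twist of its target.

2. Let $\nu:\Z_{\ge0}\to\Z\cup\{+\infty\}$ be non-decreasing. Let $\cC$ be the class of basic motives of twist $c\ge0$ and dimension at most $\nu(c)$, for varying $c$. Let $N$ be an effective Chow motive, and let $S\subset\End(N)$ be a set that contains $\id_N$ and is closed under composition. If $S$ meets $J_{c,\nu(c)}$ for each $c\ge 0$, then $S$ meets $(\cC)$.
\end{lem}
\begin{proof}
1. Apply (G) to the components of a cycle on $X\times Y$.

2. Let $I_c$ be the ideal generated by the basic motives of twist at least $c$. We prove by induction that $S$ meets $(\cC)+I_c$. For $c=0$ take $\id_N$. Suppose that $s=s'+s''\in S$, where $s'\in(\cC)$ and $s''\in I_c$. Choose $t=t'+t''\in S$ such that $t'\in I_{c+1}$ and $t''$ factors through a sum of basic motives of dimension at most $\nu(c)$. By part 1 and the monotonicity of $\nu$ we have $s''t''\in(\cC)$. So $st\in(\cC)+I_{c+1}$.

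Finally, for large $c$ there are no non-zero morphisms from $N$ to basic motives of twist at least $c$.
\end{proof}

\subsection{On splitting weight complexes in a given degree}\label{ssplit}

We need the following facts; see \cite{bws} and \cite[Propositions 1.2.4, 1.4.2, and 2.2.1]{bs}. The category $\DM$ carries a bounded weight structure with heart $\Chowe$. A motive $M$ has weights $\ge1$ if and only if $\Hom(P,M[m])=0$ for all effective Chow motives $P$ and all $m\ge0$.

A {\it tower} for $M$ is a sequence of distinguished triangles
\[
M_{l-1}\to M_l\to M^{-l}[l]\qquad(l\in\Z),
\]
where the $M^i$ are effective Chow motives, $M_l=0$ for $l\ll0$, and $M_l=M$ for $l\gg0$. Towers exist. If $M$ has weights $\ge1$, one can take $M^i=0$ for $i\ge0$. The connecting morphisms turn the $M^i$ into a complex, which is called a weight complex of $M$. In degree $0$ a tower provides morphisms $\iota:M_0\to M$, $\pi:M_0\to M^0$, and $\partial:M^{-1}\to M_0$ such that
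\begin{equation}\label{etower}
d^{-1}=\pi\partial,\qquad \iota\partial=0,\qquad d^0\pi=0 .
\end{equation}
Each morphism of motives extends to a morphism of towers. For an additive functor $F$ this makes $M\mapsto H^i(F(M^*))$ a homological functor that does not depend on the choices.

To have a tower with prescribed terms is the same as to be an iterated extension of the $M^{-l}[l]$, taken in the order of increasing $l$. By the octahedral axiom, the brackets in an iterated extension can be placed arbitrarily.

For a complex $L\xrightarrow{e}N\xrightarrow{d}O$ of Chow motives put
\begin{equation}\label{exi}
\Xi=e\Hom(N,L)+\Hom(O,N)d\subset \End(N),\qquad S=\id_N+\Xi .
\end{equation}
Since $de=0$, we have $s\,\Xi\subset\Xi$ and $\Xi s\subset\Xi$ for $s\in S$. In particular, $S$ is closed under composition.

\begin{lem}\label{lsplit}
The set $S$ meets $(\cB)$ if and only if the sequence $F(L)\to F(N)\to F(O)$ is exact for every additive functor $F$ that vanishes on $\cB$.
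\end{lem}
\begin{proof}
Elements of $S$ act as the identity on the homology of this sequence, and elements of $(\cB)$ act as zero. For the converse take $F=\Coker\bigl(\Hom(O,-)\to\Hom(N,-)\bigr)/\cB$. The class of $\id_N$ in $F(N)$ is a cycle. It is a boundary precisely if $\id_N\in\Xi+(\cB)$.
\end{proof}

\begin{defi}\label{dsplit}
If the conditions of Lemma \ref{lsplit} hold, we say that the complex {\it splits modulo $\cB$}. A motive $M$ {\it splits in degree $i$ modulo $\cB$} if $M^{i-1}\to M^i\to M^{i+1}$ splits modulo $\cB$.
\end{defi}

By the lemma, this property of $M$ does not depend on the tower, and it is stable under extensions and retracts.

\begin{pr}\label{penv}
Let $\cC_i$, $i\in\Z$, be any classes of effective Chow motives. The following conditions on a motive $M$ are equivalent.

(i) For each $i$ it splits in degree $i$ modulo $\cC_i$.

(ii) It is a retract of a motive $N$ with a tower in which each $N^i$ is a finite sum of elements of $\cC_i$.

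(iii) It lies in the envelope of $\bigcup_i\cC_i[-i]$.
\end{pr}
\begin{proof}
Only (i)$\implies$(ii) requires an argument. We start with $N=M$ and change the finitely many non-zero terms one at a time. After a shift, it suffices to prove the following. Suppose that $M$ splits in degree $0$ modulo $\cC_0$ and is a retract of a motive $N$ with a tower. Then $M$ is a retract of a motive $N'$ with a tower such that $N'^i=N^i$ for $i\neq0$ and $N'^0$ is a sum of elements of $\cC_0$.

Let $\epsilon$ be the idempotent $N\to M\to N$. Extend it to the tower; in the notation of (\ref{etower}) we get $\epsilon_0:N_0\to N_0$ and $\epsilon^0:N^0\to N^0$ with $\iota\epsilon_0=\epsilon\iota$ and $\pi\epsilon_0=\epsilon^0\pi$. Put $F=\Hom(N_0,-)/\cC_0$. Then $\pi$ is a cycle of $F(N^*)$. The endomorphism $\epsilon$ acts as zero on $H^0(F(N^*))$, since $H^0(F(M^*))=0$. Hence
\[
\pi\epsilon_0=\pi\partial h+vu
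\]
for some $h:N_0\to N^{-1}$, $u:N_0\to C$, and $v:C\to N^0$, where $C$ is a sum of elements of $\cC_0$. Replace $\epsilon_0$ with $\epsilon_0-\partial h$. Then $\pi\epsilon_0=vu$, and still $\iota\epsilon_0=\epsilon\iota$.

Let $W$ be a homotopy pull-back of $\pi$ and $v$. There is a distinguished triangle $N_{-1}\to W\to C$, and $\epsilon_0$ factors as $N_0\xrightarrow{\alpha}W\xrightarrow{\beta}N_0$. Let $N'$ be a homotopy push-out of $\iota$ and $\alpha$. The distinguished triangle $W\to N'\to\Cone(\iota)$ shows that $N'$ has a tower with the required terms. Since $\epsilon\iota=(\iota\beta)\alpha$, the morphism $\epsilon$ factors through $N'$. Therefore $\id_M$ does as well.
\end{proof}

\section{On Chow groups with parameters in a smooth variety}\label{sparam}

In \S\ref{scwh} we define our homology theories and describe them in terms of cycles. In \S\ref{sreal} we realize a certain class of functors inside Chow groups of affine rational varieties.

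\subsection{Chow-weight homology over a smooth base}\label{scwh}

For a smooth variety $U$ and $q\in\Z$ let $\CH^q(U;-)$ be the additive functor on $\Chow$ given by
\[
\CH^q(U;\mg(Y)\tw c)=\CH_{\dim U-q-c}(U\times Y)
\]
and by the usual action of correspondences. It is contravariant in $U$, and $\CH^*(U;P)=\bigoplus_q\CH^q(U;P)$ is a $\CH^*(U)$-module. If $U$ is projective, then $\CH^q(U;P)=\Hom(\mg(U)\tw{-q},P)$.

\begin{defi}\label{dcwh}
A {\it test pair} $(U,\Theta)$ consists of a smooth connected variety $U$ and a finitely generated $R$-submodule $\Theta\subset\CH^1(U)$. It defines the functor
\[
A_{U,\Theta}(P)=\CH^*(U;P)/\Theta\cdot\CH^*(U;P).
\]
For an object $M$ of $\DM$, $i\in\Z$, $j\ge0$, and $n\ge-1$ we put
\[
\CWH^i_{j,n}(M;U,\Theta)=H^i\bigl((A_{U,\Theta}/\cB_{j,n})(M^*)\bigr).
\]
We omit $\Theta$ when it is zero.
\end{defi}

These are homological functors of $M$. The next statement identifies them with the groups described in the introduction.

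\begin{pr}\label{pcycles}
Let $U$ be smooth and connected, and let $Y$ be smooth and projective.

1. The group $(A_U/\cB_{j,n})(\mg(Y))$ is the quotient of $\CH_*(U\times Y)$ by the classes of $(j,n)$-negligible subvarieties.

2. Let $K=k(U)$. The component of this group in degree $q=-j$ is the quotient of $\CH_j(Y_K)$ by the cycles supported on $Y'_K$, where $Y'$ runs through closed $k$-subvarieties of $Y$ of dimension at most $n$.
\end{pr}
\begin{proof}
1. Let $\Gamma:\mg(X)\tw c\to\mg(Y)$ be a morphism from a basic motive, and let $y$ be a cycle of dimension $m$ on $U\times X$. Since $X$ is smooth, refined intersection \cite[Chapters 8 and 16]{ful} represents $\Gamma(y)$ by a cycle of dimension $m+c$ on $U'\times Y'$. Here $U'$ and $Y'$ are the projections of the supports of $y$ and $\Gamma$, so that $\dim U'\le m$ and $\dim Y'\le c+\dim X$. If the basic motive lies in $\cB_{j,n}$, all components of this cycle are negligible.

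Conversely, let $W$ be negligible. Suppose first that $c=\dim W-\dim U'>j$, where $U'=\proj_U(W)$. Take an alteration of degree $e$ from a smooth projective connected $X$ to a projective closure of $U'$. Let $\phi:X^\circ\to U'$ be its restriction over $U'$. Pull the generic fibre of $W\to U'$ back to $k(X)$ as a cycle, and take its closure $W'$ in $X\times Y$. This is a morphism $\mg(X)\tw c\to\mg(Y)$. It sends the transposed graph of $\phi$, which is a cycle on $U\times X$, to $(\phi\times\id)_*(W'|_{X^\circ\times Y})=e[W]$. By (G), the class $[W]$ vanishes in $A_U/\cB_{j,n}$.

Suppose next that $Y'=\overline{\proj_Y(W)}$ has dimension at most $n$, and let $X\to Y'$ be an alteration of degree $e$ as in (G). Pulling back the generic fibre of $W\to Y'$ we obtain a cycle on $U\times X$ whose push-forward is $e[W]$. We conclude by (G) again.

2. A subvariety of dimension $\dim U+j$ satisfies the first negligibility condition if and only if it does not dominate $U$. The quotient by these subvarieties is $\CH_j(Y_K)$. The second condition gives the stated relations.
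\end{proof}

Thus the quotients in part 2 define an additive functor on $\Chowe$ for every function field $K/k$. Passing to the direct limit, we obtain one for every field extension $K/k$. We denote the corresponding homology theories by $\CWH^i_{j,n}(M_K)$. So $\CWH^i_{j,n}(M_{k(U)})$ is a direct summand of $\CWH^i_{j,n}(M;U)$, and $\CWH^i_{j,-1}(M_K)=\CWH^i_j(M_K)$.

\subsection{Realizing elementary functors}\label{sreal}

\begin{defi}\label{delem}
Let $X$ and $Z$ be smooth projective varieties. Let $\gamma:\mg(Z)\to\mg(X)$ be a morphism whose restriction to each connected component of $Z$ is an $R$-linear combination of morphisms of varieties. For $q\in\Z$ we call the functor
\[
P\mapsto\Coker\bigl(\gamma^*:\CH^q(X;P)\to\CH^q(Z;P)\bigr)
\]
{\it elementary}.
\end{defi}

Everything in this subsection is natural in $P$, and we abbreviate $\CH^q(U;P)$ to $E^q(U)$.

Let $V$ be a smooth closed subvariety of a smooth affine variety $T$, with ideal $I$. The deformation space $D(T,V)=\Spec\mathcal{O}(T)[t,It^{-1}]$ is smooth and affine. Its divisor $t=0$ is the normal bundle of $V$, and the complement of this divisor is $T\times\Gm$.

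\begin{lem}\label{ldef}
There is a $\CH^*(T)$-linear isomorphism
\[
E^q(D(T,V))\cong E^q(T)\oplus\Coker\bigl(E^{q-1}(T)\to E^{q-1}(V)\bigr).
\]
It is compatible with the pull-backs for morphisms of pairs $(T',V')\to(T,V)$.
\end{lem}
\begin{proof}
Write $D=D(T,V)$. We map $E^q(T)$ to $E^q(D)$ by pull-back. We map $E^{q-1}(V)$ to $E^q(D)$ by pull-back to the normal bundle, followed by push-forward. Both maps are $\CH^*(T)$-linear. They are compatible with morphisms of pairs, since the divisor $t=0$ pulls back to the divisor $t=0$.

To check bijectivity we may assume that $P$ is basic. The localization sequence for higher Chow groups \cite{blmov} and homotopy invariance give an exact sequence
\[
E^q(T\times\Gm,1)\to E^{q-1}(V)\to E^q(D)\to E^q(T\times\Gm)=E^q(T)\to0 .
\]
The pull-back from $T$ splits the last surjection. The first term is $E^q(T,1)\oplus\{t\}\cdot E^{q-1}(T)$. The boundary map kills the first summand, whose elements extend to $D$. On the second summand it is the restriction to $V$, up to sign.
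\end{proof}

\begin{pr}\label{preal}
Every elementary functor $G$ is a direct summand of $A_{U,\Theta}$ for a test pair in which $U$ is affine and rational. If $R$ is a subring of $\Q$ or a quotient of $\Z$, one can take $\Theta=0$.
\end{pr}
\begin{proof}
For a smooth variety $Y$ put $\bar E^q(Y)=\Coker(E^q(\pt)\to E^q(Y))$.

{\it Step 1.} We first find smooth affine varieties $X'$ and $Z'$, morphisms $f_1,\dots,f_r:Z'\to X'$, and elements $a_s\in R$ such that $a_1=1$, $\sum a_s=0$, and
\begin{equation}\label{enorm}
G\cong\Coker\Bigl(\sum a_sf_s^*:E^q(X')\to\bar E^q(Z')\Bigr).
\end{equation}
In the notation of Definition \ref{delem}, put $Z'=Z\sqcup\pt$ and $X'=X\sqcup X\sqcup\pt$. Replace each term $af$ of $\gamma$, where $f$ is defined on a component of $Z$, by $af'-af''$. Here $f'$ and $f''$ map that component via $f$ to the first and to the second copy of $X$ respectively, and send the rest of $Z'$ to $\pt$. Add the term $c-c$, where $c$ is the constant map to $\pt$. The resulting combination of pull-backs has image $\gamma^*E^q(X)\oplus0$ in $E^q(Z)\oplus E^q(\pt)$. This gives (\ref{enorm}).

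Now replace $X'$ and $Z'$ by affine torsors under vector bundles over them \cite{jou}. The groups $E^*$ do not change. The morphisms $f_s$ lift, since such a torsor over an affine variety has a section.

{\it Step 2.} Let $\Sigma=D(\Af^r,\{e_1,\dots,e_r\})$, where the $e_s$ are the standard basis vectors. Let $\theta_s$ be the class of the component of $t=0$ lying over $e_s$. By Lemma \ref{ldef}, the module $\Pi=\CH^1(\Sigma)$ is generated by the $\theta_s$ with the single relation $\sum\theta_s=0$, and $\CH^2(\Sigma)=0$. By the same lemma, for smooth affine $Y$ we have
\[
E^{m+1}(Y\times\Sigma)=E^{m+1}(Y)\oplus \bigl(E^m(Y)\otimes_R\Pi\bigr).
\]

Embed $X'$ into an affine space $\Af^N$, and put $T=D(\Af^N,X')$. Then $E^{m+1}(T)=E^{m+1}(\pt)\oplus\bar E^m(X')$. The formula $(z,y)\mapsto\sum y_sf_s(z)$ defines a morphism of pairs
\[
(Z'\times\Af^r,\ Z'\times\{e_1,\dots,e_r\})\to(\Af^N,X').
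\]
It induces a morphism $g$ from $V=Z'\times\Sigma$ to $T$. The map $g^*$ sends the element of $\bar E^m(X')$ represented by $x$ to $\sum f_s^*x\otimes\theta_s$. Since $\Pi\cdot\Pi=0$, the pull-back along $(g,\proj):V\to T\times\Sigma$ has the following cokernel in degree $m+1$:
\[
K^{m+1}=\bar E^{m+1}(Z')\ \oplus\ \frac{\bar E^m(Z')\otimes_R\Pi}{\{\sum f_s^*x\otimes\theta_s:\ x\in E^m(X')\}}.
\]

{\it Step 3.} Let $\Theta$ be the kernel of the surjection $\Pi\to R$, $\theta_s\mapsto a_s$. It is finitely generated. Multiplication by $\theta\in\Theta$ maps the first summand of $K^q$ onto the image of $\bar E^q(Z')\otimes\theta$ in $K^{q+1}$, and kills the second summand. Hence
\[
K^{q+1}/\Theta K^q\cong\bar E^{q+1}(Z')\oplus G.
\]
Lift $(g,\proj)$ to a closed embedding $V\to T\times\Sigma\times\Af^{N'}$, and put $U=D(T\times\Sigma\times\Af^{N'},V)$. This variety is smooth, affine, connected, and rational. Pull $\Theta$ back to $U$. By Lemma \ref{ldef}, the functor $K^{q+1}/\Theta K^q$ is a direct summand of $A_{U,\Theta}$. So the same is true of $G$.

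Finally, if $R$ is a subring of $\Q$ or a quotient of $\Z$, then $\Theta$ is generated by the classes of finitely many line bundles. Let $U'$ be the fibre product over $U$ of the complements of their zero sections. It is again affine and rational, and $A_{U'}\cong A_{U,\Theta}$ by \cite[Example 2.6.3]{ful}.
\end{proof}

\section{On detecting splittings by elementary functors}\label{sdetect}

In \S\ref{sder} we introduce Steenrod derivatives of correspondences and prove a nilpotence property for them. In \S\ref{srr} we approximate an arbitrary functor by elementary ones, and compute how correspondences act on the approximation. In \S\ref{sdet} we combine these results.

In \S\S\ref{sder}--\ref{srr} the ring $R$ is a non-zero algebra over a prime field $\kappa$.

\subsection{Steenrod derivatives of correspondences}\label{sder}

If $\kappa=\Fl$ (so that $\ell\neq p$), put
\[
B=\Fl[\xi_1,\xi_2,\dots],\qquad b(x)=x+\sum_{s\ge1}\xi_sx^{\ell^s}.
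\]
For a monomial $\xi^\alpha$ let $|\alpha|=\sum\alpha_s(\ell^s-1)$. If $\kappa=\Q$, put $B=\Q$ and $b(x)=x$; then the only multi-index is $\alpha=0$. Let $\tau$ be the multiplicative characteristic class with values in $\CH^*(-)\otimes_\kappa B$ that equals $b(x)/x$ on a line bundle with first Chern class $x$.

\begin{lem}\label{lder}
To each $\gamma:\mg(X)\tw a\to\mg(Y)\tw c$ one can attach morphisms $\gamma_\alpha:\mg(X)\tw a\to\mg(Y)\tw{c+|\alpha|}$, compatibly with twists, so that the following holds.

1. For any presentation $\gamma=\sum r_W\,g_*f^*$ as in Lemma \ref{lfact}(1) we have $\sum_\alpha\gamma_\alpha\xi^\alpha=\sum r_W\,g_*\circ\tau(N_f)\circ f^*$. In particular, $\gamma_0=\gamma$.

2. $(\gamma'\gamma)_\alpha=\sum_{\beta+\beta'=\alpha}\gamma'_{\beta'}\gamma_\beta$.
\end{lem}
\begin{proof}
We may assume that $\kappa=\Fl$. We use the Steenrod operations on Chow groups of smooth varieties \cite{bros}, \cite{merk}, extended $R$-linearly. The total operation $\mathrm{St}_t=\sum_i t^i\,\mathrm{St}^i$ is a ring homomorphism that commutes with pull-backs. It sends the first Chern class $x$ of a line bundle to $x+tx^\ell$. For a projective morphism $f$ it satisfies $\mathrm{St}_t(f_*z)=f_*(w_t(N_f)\,\mathrm{St}_t(z))$, where $w_t$ is the multiplicative class attached to $1+tx^{\ell-1}$.

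Put $\lambda=\mathrm{St}_{t_1}\circ\dots\circ\mathrm{St}_{t_r}$, where the $t_s$ are independent variables. On first Chern classes of line bundles $\lambda$ is given by a polynomial $\phi(x)=x+\sum_{s=1}^r\phi_sx^{\ell^s}$, which is a composition of the polynomials $x+t_sx^\ell$. By the splitting principle and induction on $r$,
\begin{equation}\label{ewu}
\lambda(f_*z)=f_*(\tau_\phi(N_f)\lambda(z)),
\end{equation}
where $\tau_\phi$ is the multiplicative class attached to $\phi(x)/x$.

For $\gamma\in\CH(X\times Y)$ set $\nabla\gamma=\lambda(\gamma)\cdot\proj_Y^*\tau_\phi(T_Y)^{-1}$. Applying (\ref{ewu}) to $(f,g):W\to X\times Y$ we get $\nabla((f,g)_*1)=(f,g)_*\tau_\phi(N_f)$. Applying it to the projection $X\times Y\times Y'\to X\times Y'$, whose virtual normal bundle is $-T_Y$, we get $\nabla(\gamma'\gamma)=\nabla\gamma'\circ\nabla\gamma$.

Thus the expression in part 1 is independent of the presentation and satisfies part 2, at least after the substitution $\xi_s\mapsto\phi_s$ (with $\phi_s=0$ for $s>r$). Choose $r$ so large that only $\xi_1,\dots,\xi_r$ can occur for the varieties involved. It remains to see that $\phi_1,\dots,\phi_r$ are algebraically independent over $\Fl$. Over $\overline{\mathbb{F}}_\ell$, an additive polynomial of degree $\ell^r$ with linear term $x$ is determined by its $\Fl$-space of roots. A complete flag in that space presents it as a composition of $r$ polynomials of the form $x+tx^\ell$. So the map $(t_s)\mapsto(\phi_s)$ is dominant.
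\end{proof}

\begin{lem}\label{lnil}
Let $Q=\mg(X)\tw a$, and let $J$ be an ideal of $\Chow$ that contains $\id_{Q\tw r}$ for all $r\neq0$. Then $\End(Q)$ has a two-sided ideal $\nil\supset J\cap\End(Q)$ with the following properties.

1. Each element of $\nil$ is nilpotent modulo $J$.

2. For $O=\mg(Y)$ and any $\delta:Q\to O$ and $h:O\tw{|\alpha|}\to Q$ we have $h\delta_\alpha\in\Hom(O,Q)\delta+\nil$.
\end{lem}
\begin{proof}
Put $\Lambda_r=\Hom(Q,Q\tw{-r})$, and let $\Lambda=\bigoplus_{r\ge0}\Lambda_r$. This is a graded ring. Its ideal $\Lambda_{>0}$ is nilpotent, since $\Lambda_r=0$ for $r>\dim X$. Let $\bar\Lambda$ be the quotient of $\Lambda_0$ by $J$. Define $\nil$ as the preimage of the intersection of all two-sided prime ideals of $\bar\Lambda$. This intersection is a nil ideal, so part 1 holds.

Define $\rho:\Lambda\to\bar\Lambda\otimes_\kappa B$ by $\rho(x)=\sum_{|\alpha|=r}x_\alpha\xi^\alpha$ for $x\in\Lambda_r$. We claim that $\rho$ is a ring homomorphism. Indeed, let $x\in\Lambda_r$. In the formula of Lemma \ref{lder}(2) for $(x'x)_\alpha$ the term $x'_{\beta'}x_\beta$ factors through $Q\tw{|\beta|-r}$. So it lies in $J$ unless $|\beta|=r$.

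Since $\rho(\Lambda_0)=\bar\Lambda$, the $B$-span of $\rho(\Lambda_{>0})$ is a nilpotent two-sided ideal of $\bar\Lambda\otimes_\kappa B$. A polynomial ring over a prime ring is prime, and so has no non-zero nilpotent ideals. Hence all coefficients of elements of $\rho(\Lambda_{>0})$ lie in every prime ideal of $\bar\Lambda$. In other words,
\[
x_\alpha\in\nil\quad\text{for all }\alpha\neq0\text{ and }x\in\Lambda_{|\alpha|}.
\]

Part 2 is obvious for $\alpha=0$. For $\alpha\neq0$ we have $h\delta\in\Lambda_{|\alpha|}$ and
\[
h\delta_\alpha=(h\delta)_\alpha-\sum_{\beta+\beta'=\alpha,\ \beta\neq\alpha}h_{\beta'}\delta_\beta .
\]
Here $h_{\beta'}$, suitably twisted, is a morphism $O\tw{|\beta|}\to Q$. We conclude by induction on $|\alpha|$.
\end{proof}

\subsection{A Riemann--Roch formula}\label{srr}

Fix an $R$-linear functor $F$ from $\Chow$ to $R$-modules. For a smooth projective $Z$ put $F_q(Z)=F(\mg(Z)\tw{-q})$. Both $F_*(Z)$ and $\CH^*(Z;P)$ have push-forwards, pull-backs, and an action of $\CH^*(Z)$. These operations satisfy all the identities that hold between the corresponding correspondences, such as the projection formula and transversal base change.

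Let $\TT(P)$ be the quotient of $\bigoplus_Z\CH^*(Z;P)\otimes_RF_*(Z)$ by the relations
\begin{equation}\label{erel}
[W,f^*y,z]=[Z,y,f_*z]\qquad\text{for all morphisms of varieties }f:W\to Z.
\end{equation}
Here $[Z,y,z]$ denotes the class of $y\otimes z$. The module $\TT(P)$ is bigraded by the degrees of $y$ and $z$. Write $\zeta$ for the hyperplane class on a projective space. For $i\ge1$ the formula
\[
b_i[Z,y,z]=[Z\times\PP^i,\ \zeta\,\proj^*y,\ \proj^*z]
\]
defines an operator of bidegree $(1,i)$. These operators commute; to see this, apply (\ref{erel}) to the permutation of two factors.

Put $\mathcal{T}(P)=\TT(P)/(b_1-1)\TT(P)$. It has the direct summand
\[
\mathcal{T}_0(P)=\varinjlim_q\TT^{q,q}(P),
\]
where the transition maps are given by $b_1$. An element $y\in\CH^q(Z;P)$ is a morphism $\mg(Z)\tw{-q}\to P$. The rule $[Z,y,z]\mapsto F(y)(z)$ respects (\ref{erel}) and $b_1$, so it defines a natural transformation $\mathcal{T}_0\to F$.

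\begin{lem}\label{lcolim}
The functor $\mathcal{T}_0$ is a filtered colimit of functors each of which is a filtered colimit of elementary ones.
\end{lem}
\begin{proof}
The functor $\TT^{q,q}$ is a quotient of the sum of the functors $\CH^q(Z;-)$ over all pairs $(Z,z)$ with $z\in F_q(Z)$. The relations are linearity in $z$ and (\ref{erel}). Each of them is the image of a functor $\CH^q(Z;-)$ under a map with finitely many components, and each component is a linear combination of pull-backs along morphisms of varieties. So finitely many generators and relations define an elementary functor.
\end{proof}

\begin{pr}\label{prr}
1. The operator $b_i$, $i>1$, vanishes on $\mathcal{T}(P)$ unless $\kappa=\Fl$ and $i$ is a power of $\ell$. We make $\mathcal{T}(P)$ a $B$-module by letting $\xi_s$ act as $b_{\ell^s}$, and we extend the symbol $[Z,y,z]$ $B$-linearly in $z$.

2. Let $f:W\to Z$ be a morphism of smooth projective varieties, $y\in\CH^*(W;P)$, and $z\in F_*(Z)$. Then in $\mathcal{T}(P)$ we have
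\[
[Z,f_*y,z]=[W,y,\tau(N_f)f^*z].
\]
\end{pr}
\begin{proof}
1. Let $x$ be the pull-back of $\zeta$ along a morphism $Z\to\PP^N$, and let $\phi:Z\to Z\times\PP^N$ be the graph of this morphism. Then $xy=\phi^*(\zeta\,\proj^*y)$. Moreover, $\phi_*z=\sum_{i=0}^N\iota_{i*}\proj^*(x^iz)$, where $\iota_i:Z\times\PP^i\to Z\times\PP^N$ is a linear embedding. Applying (\ref{erel}) to $\phi$ and to the $\iota_i$ we obtain
\begin{equation}\label{eline}
[Z,xy,z]=\sum_{i\ge1}b_i[Z,y,x^iz].
\end{equation}
Use this formula on $Z\times\PP^u\times\PP^v$, where $u,v\ge1$, for the pull-backs of $y$ and $z$ and for $x$ equal to $\zeta_1$, $\zeta_2$, and $\zeta_1+\zeta_2$. The left-hand side is additive in $x$. Pushing the right-hand sides forward to $Z$ we get $\binom{u+v}{u}b_{u+v}[Z,y,z]=0$. The numbers $\binom{i}{u}$, $0<u<i$, all vanish in $\kappa$ only if $\kappa=\Fl$ and $i$ is a power of $\ell$.

2. By part 1, formula (\ref{eline}) reads $[Z,xy,z]=[Z,y,b(x)z]$. Since $b$ is additive, this holds for the first Chern class of any line bundle. Let $\mathcal{V}$ be a vector bundle of rank $r$ on $Z$. We can write $z$ as a push-forward from the flag bundle of $\mathcal V$. Then (\ref{erel}) gives
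\begin{equation}\label{etop}
[Z,c_r(\mathcal V)y,z]=[Z,y,\tau(\mathcal V)c_r(\mathcal V)z].
\end{equation}

The formula to be proved is compatible with compositions, and we may assume that $W$ and $Z$ are connected. So it suffices to treat closed embeddings of positive codimension and projections $Z\times\PP^N\to Z$.

{\it Closed embeddings.} Let $f$ be a closed embedding of codimension $r>0$. Let $\tilde Z$ be the blow-up of $Z\times\PP^1$ along $W\times0$, and let $\sigma:\tilde Z\to Z$ be the projection. The fibre of $\tilde Z$ over $\infty$ is a divisor $i_\infty:Z\to\tilde Z$. The fibre over $0$ is the sum of two smooth divisors: the exceptional one $i_0:D=\PP(N_f\oplus1)\to\tilde Z$, and $i':\mathrm{Bl}_WZ\to\tilde Z$. Let $\varpi:D\to W$ be the projection, and let $s:W\to D$ be the zero section. Multiplying $\sigma^*z$ by the classes of the two fibres we obtain
\[
i_{\infty*}z=i_{0*}\varpi^*f^*z+i'_*i'^*\sigma^*z .
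\]
Let $\tilde y$ be the push-forward of $\proj^*y$ along the embedding $W\times\PP^1\to\tilde Z$. Then $i_\infty^*\tilde y=f_*y$, $i_0^*\tilde y=s_*y$, and $i'^*\tilde y=0$. Hence (\ref{erel}) yields
\[
[Z,f_*y,z]=[\tilde Z,\tilde y,i_{\infty*}z]=[D,s_*y,\varpi^*f^*z].
\]
The subvariety $s(W)$ is the zero locus of a regular section of the universal quotient bundle $\mathcal V$ on $D$, and $s^*\mathcal V=N_f$; see \cite[\S15.2]{ful}. So $s_*y=c_r(\mathcal V)\varpi^*y$. By (\ref{etop}), the last expression equals
\[
[W,\ y,\ \varpi_*(\tau(\mathcal V)c_r(\mathcal V)\varpi^*f^*z)]=[W,y,\tau(N_f)f^*z].
\]

{\it Projections.} Let $f:Z\times\PP^N\to Z$ be the projection. We may assume that $y=\zeta^if^*y_0$ with $0\le i\le N$. The left-hand side of our formula is $[Z,y_0,z]$ if $i=N$, and is zero otherwise. We have $\tau(N_f)=(\zeta/b(\zeta))^{N+1}$. By (\ref{eline}) and (\ref{erel}), the right-hand side is $[Z,y_0,z]$ multiplied by the coefficient of $\zeta^N$ in $b(\zeta)^i(\zeta/b(\zeta))^{N+1}$. This coefficient is the residue of $b(\zeta)^{i-N-1}d\zeta$. Now $d\zeta=db(\zeta)$, and residues do not depend on the choice of a formal parameter. Thus the coefficient is $1$ if $i=N$, and is $0$ otherwise.
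\end{proof}

\subsection{The detection theorem}\label{sdet}

From now on $R$ is again an arbitrary commutative $\Z[1/p]$-algebra.

\begin{theo}\label{tdetect}
Let $L\xrightarrow{e}N\xrightarrow{d}O$ be a complex of effective Chow motives, and let $j\ge0$ and $n\ge-1$. Suppose that for every elementary functor $G$ the functor $G/\cB_{j,n}$ sends this complex to an exact sequence. Then the complex splits modulo $\cB_{j,n}$.
\end{theo}
\begin{proof}
We use the notation (\ref{exi}). Composing $d$ with a split monomorphism changes neither the hypothesis nor $S$. So we assume that $O=\mg(Y)$. In Steps 1 and 2 we also assume that $R$ is a non-zero algebra over a prime field.

{\it Step 1.} Let $Q=\mg(X)\tw a$, let $v:Q\to N$ be any morphism, and put $\delta=dv$. We claim that
\begin{equation}\label{estep}
v\in e\Hom(Q,L)+\sum_\alpha\Hom(O\tw{|\alpha|},N)\,\delta_\alpha+J_{j,n}.
\end{equation}
Apply the construction of \S\ref{srr} to
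\[
F=\Hom(Q,-)\Big/\sum_\alpha\Hom(O\tw{|\alpha|},-)\,\delta_\alpha .
\]
Let $z\in F(Q)=F_{-a}(X)$ be the class of $\id_Q$, and consider the element $[X,v,z]\in\mathcal{T}_0(N)$. Its image in $\mathcal{T}_0(O)$ is $[X,\delta,z]$.

Present $\delta$ as $\sum r_W\,g_*f^*$. As an element of $\CH^*(X;O)$ it then equals $\sum r_Wf_*g^*(\id_O)$, where $\id_O\in\CH^0(Y;O)$. Proposition \ref{prr}, the relation (\ref{erel}), and Lemma \ref{lder}(1) give
\[
[X,\delta,z]=\sum r_W[Y,\id_O,g_*(\tau(N_f)f^*z)]=\sum_\alpha\xi^\alpha[Y,\id_O,F(\delta_\alpha)z]=0 .
\]
So $[X,v,z]$ is a cycle. By the hypothesis and Lemma \ref{lcolim}, it becomes a boundary for the functor $\mathcal{T}_0/\cB_{j,n}$. Its image in $(F/\cB_{j,n})(N)$ is the class of $v$, which is therefore a boundary too. This is (\ref{estep}).

{\it Step 2.} We prove that $S$ meets $J_{a,m}$ for all $a\le j$ and $m\ge n$. If $a<0$ or $m$ is large, then $\id_N\in J_{a,m}$. In the remaining finite range we argue by induction on $a-m$. So, we are given $s_1\in S\cap J_{a-1,m}$ and $s_2\in S\cap J_{a,m+1}$. Put $J=J_{a,m}\supset J_{j,n}$.

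Modulo $J$, the morphism $s_1$ factors through a sum of basic motives of twist exactly $a$, and $s_2$ factors through a sum of basic motives of dimension exactly $m+1$. By Lemma \ref{lfact}(1), the element $s=s_1s_2$ of $S$ is congruent modulo $J$ to a composition
\[
N\xrightarrow{u}Q=\mg(X)\tw a\xrightarrow{v}N,
\]
where $X$ is empty or equidimensional of dimension $m+1-a$. The ideal $J$ contains the identity of $Q\tw r$ for every $r\neq0$: for $r>0$ because of the twist, and for $r<0$ because of the dimension. Let $\nil$ be the ideal given by Lemma \ref{lnil}.

Compose (\ref{estep}) with $u$ and apply Lemma \ref{lnil}(2). We obtain
\[
uv=ueh+h'dv+y
\]
for some $h:Q\to L$, $h':O\to Q$, and $y\in\nil$. Multiply this equality by $v$ on the left and by $u$ on the right. It follows that $vyu$ is congruent modulo $J$ to
\[
s'=s^2-s(ehu)-(vh'd)s\in S .
\]
On the other hand, $(vyu)^{r+1}=v(yuv)^ryu$. Since $yuv\in\nil$, this morphism lies in $J$ for large $r$. So a power of $s'$ lies in $S\cap J$. This completes the induction, and the case $(a,m)=(j,n)$ is the assertion of the theorem.

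{\it Step 3.} Now let $R$ be arbitrary. The hypothesis is inherited by the image of our complex over $R\otimes\Q$, since one can clear denominators in Definition \ref{delem}. It is also inherited by the image over $R/\ell$, for any prime $\ell$. Indeed, lift an elementary $\gamma$ from $R/\ell$ to $R$, and replace it by $(\gamma,\ell\cdot\id):\mg(Z)\to\mg(X\sqcup Z)$. So Step 2 gives
\[
\id_N\in\Xi+J_{j,n}+\ell\End(N)\ \text{ for all }\ell,\qquad E\cdot\id_N\in\Xi+J_{j,n}\ \text{ for some integer }E>0 .
\]
(These statements are trivial if the corresponding ring is zero.)

Let $F$ be an additive functor that vanishes on $\cB_{j,n}$, and let $H(F)$ be the homology of $F(L)\to F(N)\to F(O)$. The functor $H$ is half exact and commutes with filtered colimits. By the first inclusion, $H(F)=0$ if $F$ is killed by a prime. Hence $H(F)=0$ whenever the values of $F$ are torsion groups. If the values of $F$ are torsion-free, then the sequence
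\[
H(F)\xrightarrow{E}H(F)\to H(F/EF)=0
\]
is exact, and its first map is zero by the second inclusion. So $H(F)=0$ in this case too. A general $F$ is an extension of a functor of the second kind by one of the first kind. It remains to apply Lemma \ref{lsplit}.
\end{proof}

\section{The main criteria}\label{smain}

In \S\ref{sarb} we treat arbitrary sets of indices. In \S\ref{sstairs} we show that for staircase sets it suffices to consider function fields, and that no retracts are needed in that case.

\subsection{Arbitrary sets of indices}\label{sarb}

\begin{defi}\label{dadm}
Let $\cI$ be a subset of $\Z\times\Z_{\ge0}\times\Z_{\ge-1}$.

1. For $i\in\Z$ and $c\ge0$ put
\[
\nu_i(c)=\inf\{n:\ (i,j,n)\in\cI\text{ for some }j\ge c\},
\]
with $\inf\emptyset=+\infty$. Let $\cC_i$ be the class of basic motives $\mg(X)\tw c$ such that $c\ge0$ and $c+\dim X\le\nu_i(c)$.

2. We call $\cI$ a {\it staircase} if for any $(i,j,n)\in\cI$, $i'\ge i$, and $0\le j'\le j$ there exists $n'\le n$ such that $(i',j',n')\in\cI$.
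\end{defi}

Each $\nu_i$ is non-decreasing. The class $\cC_i$ consists of those basic motives of non-negative twist that lie in $\cB_{j,n}$ for all $(i,j,n)\in\cI$. A set $I\times\{-1\}$ is a staircase precisely if $I$ is a staircase set in the sense of \cite[Definition 3.3.1]{bs}.

\begin{theo}\label{tmain}
Let $R$ be any commutative $\Z[1/p]$-algebra, let $M$ be an object of $\DM$, and let $\cI$ be any subset of $\Z\times\Z_{\ge0}\times\Z_{\ge-1}$. Then the following conditions are equivalent.

A. $\CWH^i_{j,n}(M;U,\Theta)=0$ for all $(i,j,n)\in\cI$ and all test pairs $(U,\Theta)$.

B. The same vanishing holds for the test pairs with $U$ affine and rational.

C. For each $(i,j,n)\in\cI$ the motive $M$ splits in degree $i$ modulo $\cB_{j,n}$.

D. $M$ is a retract of a motive that has a weight complex whose $i$th term is a finite sum of elements of $\cC_i$, for each $i$.

E. $M$ lies in the envelope of $\bigcup_i\cC_i[-i]$.

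If $R$ is a subring of $\Q$ or a quotient of $\Z$, it suffices to take $\Theta=0$ in conditions A and B.
\end{theo}
\begin{proof}
Clearly, A implies B. Assume B (with $\Theta=0$ if $R$ is as in the last sentence), and let $(i,j,n)\in\cI$. By Proposition \ref{preal}, the complex $(G/\cB_{j,n})(M^*)$ is exact in degree $i$ for every elementary functor $G$. So Theorem \ref{tdetect} gives C.

Assume C, fix $i$, and let $S$ be the set (\ref{exi}) for the complex $M^{i-1}\to M^i\to M^{i+1}$. If $\nu_i(c)$ is finite, then $(i,j,\nu_i(c))\in\cI$ for some $j\ge c$; hence $S$ meets $J_{j,\nu_i(c)}\subset J_{c,\nu_i(c)}$. If $\nu_i(c)=+\infty$, then $J_{c,\nu_i(c)}$ contains all morphisms. By Lemma \ref{lfact}(2), the motive $M$ splits in degree $i$ modulo $\cC_i$. Conversely, this last property for all $i$ implies C, since $\cC_i\subset\cB_{j,n}$ for $(i,j,n)\in\cI$. Thus C, D, and E are equivalent by Proposition \ref{penv}.

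Finally, C implies A by Lemma \ref{lsplit}.
\end{proof}

Theorem \ref{tintro} follows, in view of Proposition \ref{pcycles}. For its first part let $\cI$ consist of one triple. For the second part take $\cI=\{(i,j,-1):\ 0\le j<a_i\}$.

\subsection{Staircase sets and function fields}\label{sstairs}

\begin{theo}\label{tstairs}
If $\cI$ is a staircase, then conditions A--E of Theorem \ref{tmain} are also equivalent to each of the following ones.

F. $\CWH^i_{j,n}(M_K)=0$ for all $(i,j,n)\in\cI$ and all function fields $K/k$.

G. $M$ itself has a weight complex whose $i$th term is a retract of a finite sum of elements of $\cC_i$, for each $i$.

If $R$ is a $\Q$-algebra, then in condition F the function fields can be replaced by a single algebraically closed field $\Omega$ of infinite transcendence degree over $k$.
\end{theo}
\begin{proof}
Condition A implies F by Proposition \ref{pcycles}(2), and G obviously implies E. We deduce G from F. Since $\cI$ is a staircase, we have $\cC_{i+1}\subset\cC_i$. Moreover, $(i,c,\nu_i(c))\in\cI$ whenever $\nu_i(c)$ is finite.

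We modify a tower for $M$ by descending induction on $i$. Suppose that $M^m$ is a sum of elements of $\cC_m$ for all $m>i$; this holds for large $i$. After a shift we may assume that $i=0$. Write $\nu=\nu_0$ and $e=d^{-1}$. The set $S'=\id_{M^0}+e\Hom(M^0,M^{-1})$ is closed under composition.

We show by induction on $c$ that $S'$ meets $J_{c,\nu(c)}$. Put $\nu(-1)=-1$; then $\id_{M^0}$ settles the case $c=-1$. Let $c\ge0$; we may assume that $\nu(c)$ is finite. Take $s\in S'\cap J_{c-1,\nu(c-1)}$. Modulo $J_{c,\nu(c)}$ it is a composition
\[
M^0\xrightarrow{u}\mg(X)\tw c\xrightarrow{v}M^0 .
\]
The functor $\Hom(\mg(X)\tw c,-)/\cB_{c,\nu(c)}$ vanishes on $M^1$, since $\cC_1\subset\cB_{c,\nu(c)}$. By Proposition \ref{pcycles}(2), the homology of $M^*$ with respect to this functor is the sum of the groups $\CWH^*_{c,\nu(c)}(M_K)$ over the function fields $K$ of the components of $X$. So F implies that $v\equiv eh$ modulo $J_{c,\nu(c)}$ for some $h$. Then $s-ehu\in S'\cap J_{c,\nu(c)}$.

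By Lemma \ref{lfact}(2), we can now write $\id_{M^0}=eh+vu$ for new morphisms $h$, $u$, and $v:C\to M^0$, where $C$ is a sum of elements of $\cC_0$. Let $M'=\Cone(M_{-1}\to M)$; this motive has weights $\ge0$. The octahedral axiom gives a morphism $\iota':M^0\to M'$ whose cone has weights $\ge1$, and such that $\iota'\pi$ factors through $\iota$. By (\ref{etower}) we have $\iota'e=0$, and so $\iota'=\iota'vu$.

Every morphism from an effective Chow motive to $M'$ factors through $\iota'$, and hence through $\iota'v$. Therefore $M''=\Cone(\iota'v)$ has weights $\ge1$. As $M$ is an iterated extension of $M_{-1}$, $C$, and $M''$, it has a tower with the old terms in positive degrees and with $C$ in degree $0$. This completes the inductive step.

After finitely many steps we reach the situation in which (the shifted) $M$ has weights $\le0$. Then $M'$ is a Chow motive, and so its identity factors through $C$. We end the tower with the term $M'$ instead of $C$, and obtain G.

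Finally, let $R$ be a $\Q$-algebra. For a finite extension $K'/K$ the map $\CWH^i_{j,n}(M_K)\to\CWH^i_{j,n}(M_{K'})$ is injective, because push-forward commutes with correspondences and preserves supports. For $K'=K(t)$ this map is bijective, because the Chow groups of the varieties $(Y\setminus Y')_K$ do not change. Hence it is injective for all extensions. Every function field over $k$ embeds into $\Omega$, and $\Omega$ is a filtered union of function fields. The last assertion follows.
\end{proof}

\section{Applications and supplements}\label{sappl}

In \S\ref{scor} we deduce some consequences of the two main theorems. In \S\ref{srem} we discuss their hypotheses.

\subsection{On weights, supports, torsion, and Hodge numbers}\label{scor}

\begin{coro}\label{cweights}
Let $R$ be a subring of $\Q$ or a quotient of $\Z$. Below $U$ runs either through all smooth varieties or only through the affine rational ones.

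1. Let $\Delta\subset\Z$. A motive $M$ lies in the envelope of $\bigcup_{i\notin\Delta}\Chowe[-i]$ if and only if the complexes $\CH^*(U;M^*)$ are exact in all degrees $i\in\Delta$. In particular, $M$ has weights $\le m$ if and only if they are exact in all degrees $i<-m$.

2. A morphism $N\to O$ of Chow motives is split injective if and only if all the maps $\CH^*(U;N)\to\CH^*(U;O)$ are injective.

3. Let $R$ be $\Q$ or $\Fl$, and let $X$ be smooth and projective. A class $\alpha\in\CH_c(X)$ is numerically trivial if and only if $\beta\times\alpha=0$ in $\CH_*(U\times X)$ for some $U$ and some non-zero $\beta\in\CH_*(U)$.
\end{coro}
\begin{proof}
1. Choose $j_0$ such that all the $M^i$ are retracts of motives of varieties of dimension at most $j_0$. For $j\ge j_0$ there are no $(j,-1)$-negligible subvarieties in the corresponding products. Apply Theorem \ref{tmain} to $\cI=\Delta\times\Z_{\ge j_0}\times\{-1\}$. In this case $\cC_i$ is empty for $i\in\Delta$.

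2. After a twist, $N$ and $O$ are effective. Apply part 1 and Proposition \ref{penv} to the cone of the morphism, with $\Delta=\{-1\}$.

3. Since $R$ is a field, $\alpha$ is numerically trivial precisely if the morphism $\alpha:R\tw c\to\mg(X)$ is not split injective.
\end{proof}

Voevodsky's smash-nilpotence conjecture predicts that for $R=\Q$ one can take $\beta$ to be an external power of $\alpha$. Part 3 is an unconditional weak form of this prediction.

\begin{coro}\label{cniveau}
1. Let $c\ge0$ and $n\ge-1$. A motive $M$ lies in the thick subcategory generated by $\Chowe\tw c$ and by the motives of smooth projective varieties of dimension at most $n$ if and only if $\CWH^i_{j,n}(M_K)=0$ for all $i\in\Z$, $0\le j<c$, and all function fields $K/k$.

2. For any family of sets of triples, the intersection of the corresponding envelopes in Theorem \ref{tmain}(E) is the envelope that corresponds to the union of these sets.
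\end{coro}
\begin{proof}
For part 1 apply Theorem \ref{tstairs} to $\Z\times\{0,\dots,c-1\}\times\{n\}$. Part 2 is clear from condition A.
\end{proof}

Part 2 extends \cite[Theorem 3.3.3(6)]{bs}, as well as the case of geometric motives in the intersection theorem of \cite{binters}.

The next statement gives single-degree versions of the conclusions on exponents and on cohomology in \cite[Theorems 0.3 and 3.6.5]{bs}.

\begin{coro}\label{ctors}
Let $R=\Z[1/p]$, and fix one triple $(i,j,n)$. Assume that $\CWH^i_{j,n}(M;U)$ is a torsion group for every smooth affine rational $U$.

1. There is an integer $E>0$ that annihilates $H^i(F(M^*))$ for every additive functor $F$ vanishing on $\cB_{j,n}$. In particular, it annihilates $\CWH^i_{j,n}(M;U)$ for all smooth $U$, and $\CWH^i_{j',n}(M_K)$ for all $0\le j'\le j$ and all extensions $K/k$.

2. If $k\subset\mathbb{C}$, then the Hodge number $h^{s,t}$ of the singular cohomology group $H^{s+t-i}(M)$ is zero whenever $s\le j$ and $t>n$.
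\end{coro}
\begin{proof}
1. Apply Theorem \ref{tmain} to $M\otimes\Q$, and clear denominators in condition C. We obtain $E\cdot\id_{M^i}\in\Xi+J_{j,n}$ for some $E>0$.

2. The weight spectral sequence identifies the weight $q$ factor of $H^{q-i}(M)$ with the homology of $H^q(M^*)$ at the term $H^q(M^i)$; see \cite[Remark 3.5.2(3)]{bs}. A basic motive of twist $c$ and dimension $m$ has Hodge types $(s,t)$ with $c\le s,t\le m$ only. So we can apply part 1 to the dual of the functor $H^{s,t}$.
\end{proof}

If $M$ is the motive with compact support of a variety $X$, then part 2 concerns the weight $q$ factor of $H_c^{q-i}(X)$, for any chosen $i\le0$; see \cite[Proposition 4.1.6(2)]{bs}. Theorem 0.3 of \cite{bs} deals with $i=0$ and $n=-1$.

\subsection{Some remarks on the hypotheses}\label{srem}

\begin{rema}\label{rsharp}
1. Function fields are not sufficient beyond staircases. Suppose that $R$ contains an element $x$ that is neither a unit nor a zero divisor; for example, $R=\Z[1/p]$. Let $\cI=I\times\{-1\}$. Then F implies E for all $M$ {\it only if} $I$ is a staircase set.

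Indeed, suppose that $(i,j)\in I$ and $(i,j')\notin I$ for some $0\le j'<j$. Then $R\tw{j'}[-i]$ satisfies F, and the functor $\CH_{j'}$ shows that it does not satisfy C. Suppose next that $(i,j)\in I$ and $(i+1,j)\notin I$. Take the motive with the weight complex $R\tw j\xrightarrow{x}R\tw j$ placed in degrees $i$ and $i+1$. It satisfies F, and the functor $\CH_j/x$ shows that it does not satisfy C.

2. The submodules $\Theta$ cannot be dropped for general $R$. If $R=\Q[x]$, then multiplication by $x$ is injective on all the groups $(A_U/\cB_{j,n})(R\tw j)$. So the last motive of part 1 has $\CWH^i_{j,-1}(M;U)=0$ for all $U$.

3. We keep two restrictions of \cite{bs}: our motives are geometric, and $p$ is invertible in $R$. The second one is needed for (G), and already for the known construction of weight complexes with terms in $\Chowe$. Besides, the test varieties of Proposition \ref{preal} are not proper. We do not know whether smooth projective ones suffice in Theorem \ref{tmain}.
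\end{rema}

\end{document}
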